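# On modules $M$ of finite projective dimension such that $\operatorname{Ext}^n(M,M)=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a local complete intersection and $M$ a finitely generated $R$-module of finite projective dimension. Jorgensen asked in 2008 whether $\operatorname{Ext}^n(M,M)=0$ implies $\operatorname{pd}M<n$, and proved this for $n=2$. We show that the answer is negative for every $n\ge3$, over every field. The projective dimension can be any number $d$ with $n<d\le 2n-2$. In characteristic zero, $R$ can be chosen to be a factorial isolated singularity and $M$ to be reflexive.

*Key words.* Complete intersection, self-extensions, projective dimension, transpose, Jorgensen's question.

## 1. Introduction.

Let $R$ be a commutative noetherian local ring. Apart from the injective envelope of the residue field, all modules will be finitely generated. We write $(-)^*=\operatorname{Hom}(-,R)$. A *free complex* is a complex $X=(X_i,\partial_i)$ of finitely generated free modules with $X_i=0$ for $i<0$.

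If $M\ne0$ has finite projective dimension $d$, then $\operatorname{Ext}^n(M,M)$ is non-zero for $n=0$ and $n=d$. Jothilingam [Jo] showed that over a regular ring it is also non-zero for all $n$ in between. Jorgensen [J] asked whether this remains true over complete intersections.

**Question.** *Let $R$ be a complete intersection and $M$ a module of finite projective dimension with $\operatorname{Ext}^n(M,M)=0$. Is $\operatorname{pd}M<n$?*

The answer is yes for $n=2$, see [J]. It is also yes for hypersurfaces containing a field, by Jothilingam's argument and Lichtenbaum's rigidity theorem [L]. For even $n>0$, the vanishing alone forces the projective dimension to be finite, by Avramov and Buchweitz [AvB]. The recent papers [AM] and [HM] give affirmative results under further hypotheses; in [HM] the problem is Question 1.1.

The Main Theorem 2.1 provides counterexamples for all $n\ge3$. It also shows that a single module may have arbitrarily many vanishing self-extension groups below its projective dimension.

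Our construction resembles one of Ringel and Zhang [RZ]. They encode a module by a complex of projectives whose dual is exact, while the complex itself has homology in two degrees, and they pass between the two sides by the Auslander–Bridger transpose [AB]. Here we first construct a free complex with two homology modules, now placed far apart, and obtain $M$ as a transpose. Because of this distance, the two modules play separate roles: the lower one reduces $\operatorname{Ext}^n(M,M)$ to a Tor group against a *fixed* module, and the upper one can then be chosen to kill this group.

Jothilingam's argument shows that a counterexample requires a failure of the rigidity of Tor, a phenomenon discovered by Heitmann [H] over other rings. A failure against some test module is not enough here, since the test module is dictated by $M$. The essential tool is therefore Lemma 2.4, which applies to arbitrary modules.

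Section 3 deals with two special situations, rings of codimension ten and isolated singularities, and lists the cases which remain open.

## 2. The Main Theorem.

**2.1. Main Theorem.** *Let $k$ be a field and $d$ an integer. Let $I$ be a non-empty set of integers $n$ with*
$$\tfrac d2+1\le n\le d-1,$$
*no two of them consecutive. Let $g,e$ be integers with $g\ge d-\min I+1$, $e\ge0$ and $g+e\ge d$.*

*There is a complete local $k$-algebra $R$ which is a complete intersection of dimension $g+e$ and codimension $2g+6$, and an $R$-module $M$ such that*
$$\operatorname{pd}M=d\qquad\text{and}\qquad\operatorname{Ext}^n(M,M)=0\ \text{ for all } n\in I.$$
*If $e=0$, then $M$ is locally free on the punctured spectrum.*

For $n\ge3$, the choice $I=\{n\}$ and $d=n+1$ answers the Question.

We fix the following notation. Let $N=g+2$ and
$$S=k[[x_1,\dots,x_N,t_1,\dots,t_e]],\qquad P=S[[a_1,\dots,a_N,b_1,\dots,b_N]].$$
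Let $\mathfrak n$ be the maximal ideal of $S$, let $\mathfrak x=(x_1,\dots,x_N)S$, and let $\mathfrak p$ be the ideal of $P$ generated by all $x_i,a_i,b_i$. Sums over $i$ run from $1$ to $N$.

We need a module whose relations over $S$ are all accounted for by the two expressions $\sum a_ix_i$ and $\sum b_ix_i$, and which has one generator to spare.

**2.2. Lemma.** *There is a $P$-module $W$, generated over $S$ by elements $v_1,\dots,v_m$, with the following properties.*

1. *$W$ is annihilated by $\sum a_ix_i$, by $\sum b_ix_i$, by $(a_1,\dots,a_N,b_1,\dots,b_N)^2$, and by $\mathfrak x^s$ for some $s\ge2$.*
2. *$\mathfrak pW=\mathfrak xW$, and the classes of the $v_j$ form a basis of $W/\mathfrak xW$ over $S/\mathfrak x$.*
3. *The kernel of the multiplication map $\mathfrak n\otimes_SW\to W$ is generated by the elements $\sum_i x_i\otimes a_iv_j$ and $\sum_i x_i\otimes b_iv_j$, where $1\le j\le m$.*
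4. *$b_iv_m=0$ for all $i$.*

Proof. For $p\ge1$ and elements $y_1,\dots,y_N$ of $S$, consider the familiar band matrix of size $p\times(p+N-1)$,
$$\Gamma_p(y)=\begin{pmatrix}y_1&\cdots&y_N&&\\&\ddots&&\ddots&\\&&y_1&\cdots&y_N\end{pmatrix}.$$
Its cokernel is annihilated by a power of $(y_1,\dots,y_N)$. Indeed, take a prime ideal which does not contain all the $y_i$, and let $i$ be the least index with $y_i$ outside it. Modulo this prime, the columns $i,\dots,i+p-1$ form a triangular matrix with $y_i$ on the diagonal. Thus the prime is not in the support of the cokernel.

Let $m=2N-1$ and $q=m+N-1$. The matrix $\Gamma_q(x)$ has $2m-1$ columns. We append a zero column and obtain a $q\times 2m$ matrix $L=(L',L'')$, with two blocks of size $q\times m$. Write
$$L'=\sum x_iL'_i,\qquad L''=\sum x_iL''_i,$$
where $L'_i,L''_i$ have entries in $k$. The last column of each $L''_i$ is zero.

Choose $u\ge1$ with $\mathfrak x^uS^q\subseteq\operatorname{Im}L$, and let $\Delta=\Gamma_m(x_1^u,\dots,x_N^u)$. This is an $m\times q$ matrix. We define
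$$W=\operatorname{Cok}(\Delta L\colon S^{2m}\to S^m),\qquad W'=\operatorname{Im}\Delta/\operatorname{Im}\Delta L\subseteq\mathfrak xW,$$
and let $v_1,\dots,v_m$ be the images of the standard basis. The module $W'$ is a factor module of $\operatorname{Cok}L$, and $W/W'=\operatorname{Cok}\Delta$. Hence $\mathfrak x^sW=0$ for some $s\ge2$.

Let $T$ be one of the matrices $L'_i,L''_i$. The columns of $T\Delta$ lie in $\mathfrak x^uS^q\subseteq\operatorname{Im}L$, so that
$$(\Delta T)(\operatorname{Im}\Delta)\subseteq\operatorname{Im}\Delta L .$$
Thus the $m\times m$ matrix $\Delta T$ induces an endomorphism of $W$ which vanishes on $W'$ and has its image in $W'$.

We let $a_i$ act by $\Delta L'_i$ and $b_i$ by $\Delta L''_i$. Any product of two of these endomorphisms is zero, so $W$ becomes a $P$-module. The elements $\sum a_ix_i$ and $\sum b_ix_i$ act by $\Delta L'$ and $\Delta L''$, thus by zero. This proves (1). Assertions (2) and (4) hold by construction.

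For (3), identify $\mathfrak n\otimes_SS^m$ with $\mathfrak nS^m$. The kernel in question is then the image of $\operatorname{Im}\Delta L\subseteq\mathfrak nS^m$ in $\mathfrak n\otimes_SW$. The $j$-th columns of $\Delta L'$ and $\Delta L''$ yield the two elements listed in (3). $\square$

**2.3. The rings.** We fix $W$ and $s$ as in 2.2. For a factor ring $R=P/\mathfrak a$, let $\mathfrak q=\mathfrak pR$. We call $R$ *admissible* provided that:

- (A1) $\mathfrak a\subseteq\mathfrak p^2$, and $\mathfrak a$ contains $\sum a_ix_i$ and $\sum b_ix_i$.
- (A2) $\mathfrak aW=0$.
- (A3) $\mathfrak q^{h+1}=\mathfrak x\mathfrak q^h$ for some $h\ge1$.
- (A4) $\mathfrak a$ is generated by a regular sequence of length $2N+2$.

Admissible rings exist over every field. Namely, let $\mathfrak a$ be generated by
$$\sum a_ix_i,\quad\sum b_ix_i,\quad a_1^2-x_1^s,\quad b_2^2-x_2^s,\quad a_i^2\ (i\ne1),\quad b_i^2\ (i\ne2).\tag{$*$}$$
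Then (A1) is clear, and (A2) follows from 2.2(1). A monomial of degree $2N+1$ in the $x_i,a_i,b_i$ is divisible by some $x_i$, $a_i^2$ or $b_i^2$, and these squares lie in $\mathfrak x^2R$. This gives (A3) with $h=2N$.

A prime ideal containing $\mathfrak a$ contains $a_i$ for $i\ne1$. Hence it contains $a_1x_1$ and $a_1^2-x_1^s$, and therefore $a_1$ and $x_1$. In the same way it contains all the $b_i$ and $x_2$. So the $2N+2$ elements $(*)$ generate an ideal of height $2N+2$, which proves (A4).

From now on, $R$ is any admissible ring. It is a complete intersection of codimension $2N+2=2g+6$ and dimension $g+e$. Since $R/\mathfrak q=k[[t_1,\dots,t_e]]$, the ideal $\mathfrak q$ has grade $g$. We put
$$J=\mathfrak nR,\qquad B=R/J.$$
By (A3), the module $B$ has finite length.

**2.4. Lemma.** *For every $R$-module $Z$ there is a homomorphism $f\colon Z\to C$ such that:*

- (a) *$C$ is annihilated by a power of $\mathfrak q$.*
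- (b) *$B\otimes f$ is injective.*
- (c) *$\operatorname{Tor}_1(B,f)$ is surjective.*

Proof. For an $R$-module $U$, we identify $\operatorname{Tor}_1^R(B,U)$ with the kernel of $J\otimes_RU\to U$. The natural map $\mathfrak n\otimes_SU\to J\otimes_RU$ is surjective and compatible with the maps to $U$. It therefore induces a natural surjection
$$\operatorname{Ker}(\mathfrak n\otimes_SU\to U)\longrightarrow\operatorname{Tor}_1^R(B,U).\tag{i}$$
By (A1), we have in $J\otimes_RU$
$$\sum x_i\otimes a_iy=0=\sum x_i\otimes b_iy\qquad\text{for all }y\in U.\tag{ii}$$

*First step: truncation.* Let $h$ be as in (A3) and $C_0=Z/\mathfrak q^{h+1}Z$. Since $\mathfrak q^{h+1}\subseteq J$, the map $B\otimes Z\to B\otimes C_0$ is bijective.

Choose generators $y_1,\dots,y_r$ of $\mathfrak q^{h+1}Z$. By (A3), we can write $y_l=\sum_i x_iz_{li}$ with $z_{li}\in\mathfrak q^hZ$. Let $w_{li}$ be the class of $z_{li}$ in $C_0$. Then $\mathfrak qw_{li}=0$, and
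$$\zeta_l=\sum_i x_i\otimes w_{li}$$
belongs to $\operatorname{Tor}_1(B,C_0)$. In the exact sequence
$$\operatorname{Tor}_1(B,Z)\to\operatorname{Tor}_1(B,C_0)\to B\otimes\mathfrak q^{h+1}Z,$$
the element $\zeta_l$ is sent to $\pm1\otimes y_l$. Thus $\operatorname{Tor}_1(B,C_0)$ is generated by the image of $\operatorname{Tor}_1(B,Z)$ together with $\zeta_1,\dots,\zeta_r$.

*Second step: an extension of $W^r$ by $C_0$.* By 2.2(2), there is an $S$-linear map $\lambda\colon W\to S/\mathfrak x$ with
$$\lambda(v_m)=1,\qquad \lambda(v_j)=0\ \ (j<m),\qquad \lambda(\mathfrak pW)=0.$$
Since $\mathfrak xw_{li}=0$, we may define $S$-linear endomorphisms $\varphi_1,\dots,\varphi_N$ of the $R$-module $C_0\oplus W^r$ by
$$\varphi_i(c;u_1,\dots,u_r)=\Big(\sum_{l=1}^r\lambda(u_l)w_{li};\,0,\dots,0\Big).$$
We have $\varphi_i\varphi_j=0$. Also, $\varphi_i\xi=0=\xi\varphi_i$ whenever $\xi$ is multiplication by an element of $\mathfrak p$.

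We keep the action of $S$ and of the $a_i$, and replace the action of $b_i$ by $b_i+\varphi_i$. By the equalities just noted, every product of at least two of the operators $x_i,a_i,b_i$ is unchanged. So the new operators are $S$-linear and nilpotent, and they commute. They define a $P$-module $C$ on which $\mathfrak p^2$ acts as before. Since $\mathfrak a\subseteq\mathfrak p^2$, this is an $R$-module, and it satisfies (a).

The module $C_0$, with its original structure, is a submodule of $C$. Let $f$ be the composition $Z\to C_0\to C$. Over $S$, the module $C_0$ is a direct summand of $C$. Since $B\otimes U=U/\mathfrak nU$ for every $R$-module $U$, we get (b).

*Third step: proof of (c).* Let $v_j^{(l)}$ be the element $v_j$ in the $l$-th copy of $W$. Apply (i) to the $S$-module decomposition $C=C_0\oplus W^r$, and use 2.2(3) and 2.2(4). We see that $\operatorname{Tor}_1(B,C)$ is generated by the image of $\operatorname{Tor}_1(B,C_0)$ and the elements
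$$\sum_i x_i\otimes a_iv_j^{(l)}\quad(j\le m),\qquad\sum_i x_i\otimes b_iv_j^{(l)}\quad(j<m).$$
In these expressions the old and the new action agree, so they vanish by (ii). Hence $\operatorname{Tor}_1(B,C_0)\to\operatorname{Tor}_1(B,C)$ is surjective.

Finally, in $C$ we have $b_iv_m^{(l)}=w_{li}$. Thus the image of $\zeta_l$ is $\sum_i x_i\otimes b_iv_m^{(l)}$, which is zero, again by (ii). Together with the first step, this proves (c). $\square$

**2.5. Lemma.** *Let $X$ be a free complex and $n\ge1$. There is an exact sequence of free complexes*
$$0\to K\to X'\to X\to0$$
*in which $K$ is a free resolution, shifted so as to start in degree $n-1$, of a module annihilated by a power of $\mathfrak q$, and such that:*

- (a) *$H_n(X'\otimes B)=0$.*
- (b) *$H_j(X'\otimes U)\cong H_j(X\otimes U)$ for all modules $U$ and all $j\le n-2$.*
- (c) *$H^j(X'^*)\cong H^j(X^*)$ for all $j\le n+g-2$.*

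Proof. Apply 2.4 to $Z=\operatorname{Cok}\partial_{n+1}$, and let $G$ be a free resolution of $C$. We lift $f\colon Z\to C$ to maps $f_j\colon X_{n+j}\to G_j$, for $j\ge0$, with $\partial f_j=f_{j-1}\partial$ for $j\ge1$. Put $G_j=0$ and $f_j=0$ for $j<0$. Define
$$X'_j=X_j\oplus G_{j-n+1},\qquad\partial(y,z)=\big(\partial y,\ f_{j-n}(y)-\partial z\big).$$
This is a free complex. The kernel $K$ of the projection onto $X$ is the shifted resolution $G$, and the sequence splits in each degree.

Since $K_j=0$ for $j\le n-2$, we get (b). Since $\mathfrak q$ has grade $g$, we have
$$H^j(K^*)=\operatorname{Ext}^{j-n+1}(C,R)=0\qquad\text{for } j\le n+g-2,$$
and this gives (c).

For (a), consider the exact sequence
$$H_{n+1}(X\otimes B)\xrightarrow{\ \delta_1\ }\operatorname{Tor}_1(C,B)\to H_n(X'\otimes B)\to H_n(X\otimes B)\xrightarrow{\ \delta_0\ }C\otimes B,$$
where $\delta_j$ is induced by $f_j$. The module $H_n(X\otimes B)$ is a submodule of $\operatorname{Cok}(\partial_{n+1}\otimes B)=Z\otimes B$, and $\delta_0$ is the restriction of $f\otimes B$. So $\delta_0$ is injective by 2.4(b).

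Extend the presentation $X_{n+1}\to X_n$ of $Z$ to a free resolution, and extend $f_0,f_1$ to a map from this resolution to $G$. Every element of $\operatorname{Tor}_1(Z,B)$ is represented by an element of $\operatorname{Ker}(\partial_{n+1}\otimes B)$, and $\operatorname{Tor}_1(f,B)$ is induced by $f_1$. Thus $\delta_1$ and $\operatorname{Tor}_1(f,B)$ have the same image. By 2.4(c), the map $\delta_1$ is surjective. Now (a) follows. $\square$

**2.6.** Proof of Main Theorem. Let $R$ be admissible, let $E$ be the injective envelope of $k$, and let $\omega=\operatorname{Hom}(B,E)$. This is a non-zero module of finite length. Let $n_0=\min I$. The hypotheses say that
$$3\le n_0<d\le 2n_0-2,\qquad d-1\le n_0+g-2,\qquad d\le\operatorname{depth}R .$$

We start with a free resolution of $\omega$ and apply 2.5 once for each $n\in I$, in increasing order. Let $X$ be the resulting free complex. It has the following properties.

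1. $H_n(X\otimes B)=0$ for all $n\in I$. This is achieved at step $n$, by 2.5(a). Every later step $n'$ has $n\le n'-2$, and so preserves it, by 2.5(b).
2. $H_j(X\otimes U)\cong\operatorname{Tor}_j(\omega,U)$ for all $U$ and all $j\le n_0-2$, by 2.5(b).
3. $H^j(X^*)\cong\operatorname{Ext}^j(\omega,R)=0$ for $j<d$, by 2.5(c) and the bound on the depth.

We define
$$M=\operatorname{Cok}\big(\partial_d^*\colon X_{d-1}^*\to X_d^*\big).$$
By (3), the sequence
$$0\to X_0^*\to X_1^*\to\cdots\to X_d^*\to M\to0$$
is a free resolution of $M$. Consequently, for every module $U$ and $1\le j\le d$,
$$\operatorname{Ext}^j(M,U)\cong H_{d-j}(X\otimes U),\qquad\operatorname{Tor}_j(M,U)\cong H^{d-j}\operatorname{Hom}(X,U).\tag{$**$}$$
In particular, $\operatorname{Ext}^d(M,R)\cong H_0(X)\cong\omega\ne0$. Thus $\operatorname{pd}M=d$.

Now let $n\in I$. Then $1\le d-n\le n_0-2$, and we obtain
$$
\begin{aligned}
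\operatorname{Ext}^n(M,M)&\cong H_{d-n}(X\otimes M)&&\text{by }(**)\\
&\cong\operatorname{Tor}_{d-n}(\omega,M)&&\text{by (2)}\\
&\cong H^n\operatorname{Hom}(X,\omega)&&\text{by }(**)\\
&\cong\operatorname{Hom}\big(H_n(X\otimes B),E\big)&&\text{since $E$ is injective}\\
&=0&&\text{by (1).}
\end{aligned}
$$

Finally, assume that $e=0$. Then $\mathfrak q$ is the maximal ideal, so the homology modules of $X$ have finite length. Hence $X$ becomes split exact at every non-maximal prime, and $M$ becomes free there. $\square$

**2.7. Summary.** Let $I=\{n\}$. The construction yields a complex
$$X_d\to\cdots\to X_n\to X_{n-1}\to\cdots\to X_1\to X_0$$
whose homology in degrees below $d$ consists of $\omega$ in degree $0$ and $C$ in degree $n-1$. Its dual
$$0\leftarrow M\leftarrow X_d^*\leftarrow\cdots\leftarrow X_1^*\leftarrow X_0^*\leftarrow0$$
is exact. Thus $M$ is a transpose of $\operatorname{Cok}\partial_d$, with
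$$\operatorname{Ext}^d(M,R)\cong\omega,\qquad\operatorname{Ext}^{d-n+1}(M,R)\cong C,$$
and $\operatorname{Ext}^j(M,R)=0$ for all other $j\ge1$.

**2.8. Remarks. (1)** The inequality $d\le2n-2$ says that $C$ sits above degree $d-n$, where $\operatorname{Ext}^n(M,M)$ is computed. For $n\le2$ it is incompatible with $d>n$. This agrees with Jorgensen's theorem for $n=2$.

**(2)** Let $n>0$ be even. By [AvB], a module $M$ over a complete intersection with $\operatorname{Ext}^n(M,M)=0$ has finite projective dimension. Together with [J], the Main Theorem shows that this conclusion can be sharpened to $\operatorname{pd}M<n$ if and only if $n=2$.

**(3)** The relations (ii) in the proof of 2.4 are those imposed by Tate's construction [T], applied to the Koszul cycles $(a_i)$ and $(b_i)$. Such two-step Tate complexes, and their generic form, are studied by Kustin and Şega [KS]. They suggested the first two equations of $R$.

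## 3. Special cases.

**3.1. Rings of codimension ten.** The codimension does not have to grow with $n$.

**Proposition.** *Let $k$ be a field and $n\ge3$. There is a complete intersection $k$-algebra of codimension $10$ and dimension $n+1$ which has a module $M$ with $\operatorname{pd}M=n+1$ and $\operatorname{Ext}^n(M,M)=0$.*

Proof. Take $I=\{n\}$, $d=n+1$, $g=2$ and $e=n-1$ in the Main Theorem. $\square$

These rings can all be taken to be power series rings over a single two-dimensional ring, given by the ten equations $(*)$ with $N=4$.

**3.2. Isolated singularities.** The rings $(*)$ are not reduced. However, the proof in 2.6 applies to every admissible ring, and we may use general equations instead.

**Proposition.** *Let $k$ have characteristic zero, let $d$ and $I$ be as in 2.1, and let $g\ge d$. There is a $g$-dimensional complete intersection $k$-algebra $R$ which is a factorial domain with an isolated singularity, and an $R$-module $M$, locally free on the punctured spectrum, such that $\operatorname{pd}M=d$ and $\operatorname{Ext}^n(M,M)=0$ for all $n\in I$. If $g\ge d+2$, then $M$ is reflexive.*

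Proof. Let $e=0$. Let $V$ be the vector space spanned by $x_1^s,\dots,x_N^s$ and the quadratic monomials in the $a_i,b_i$. The origin is the only common zero of $V$ in $\mathbb A^{3N}$. Let $\mathfrak a$ be generated by $\sum a_ix_i$, $\sum b_ix_i$ and $2N$ general elements $F_1,\dots,F_{2N}$ of $V$. Conditions (A1) and (A2) are clear.

Write $F_j=Q_j(a,b)+G_j(x)$. The $Q_j$ are $2N$ general quadrics in $2N$ variables, so $(a,b)^{h+1}=\sum_jQ_j\,(a,b)^{h-1}$ for large $h$. In $R$ we have $Q_j=-G_j\in\mathfrak x\mathfrak q$. This gives (A3).

Let $Y\subseteq\mathbb A^{3N}$ be defined by the two bilinear equations. Their Jacobian matrix has rank two outside the set
$$Y'=\{x=0,\ \ a\text{ and }b\text{ linearly dependent}\},$$
which has dimension $N+1$. Since $V$ has no base points outside the origin and $2N\ge N+2$, the $F_j$ have no common zero on $Y'\setminus\{0\}$.

The variety $Y\setminus Y'$ is smooth of dimension $3N-2$. Bertini's theorem says that, in characteristic zero, a general member of a base point free linear system on a smooth variety is smooth. So the $F_j$ cut out a smooth subscheme of $Y\setminus Y'$ of dimension $N-2=g$. Thus $R$ has dimension $g$, condition (A4) holds, and $R$ has an isolated singularity.

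A local complete intersection whose localizations at all primes of height at most three are factorial is itself factorial [G, XI.3.14]. Since $g\ge d\ge4$, this applies to $R$.

The module $M$ is given by 2.6. Its depth is $g-d$. If this is at least two, then $M$ satisfies Serre's condition $(S_2)$ over the normal domain $R$, and so is reflexive. $\square$

**3.3. The remaining cases.** The Question has an affirmative answer for $n=2$ and a negative one for every $n\ge3$. **We do not decide the case $n=1$.** Nor do we know whether there are examples with $\operatorname{pd}M\ge2n-1$, or examples of codimension between $2$ and $9$.
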